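# The exact spectral threshold for the disjoint data inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waves are generated in an open subset $S$ of a closed Riemannian manifold and recorded in another open subset $R$. Ylinen showed that these data determine the manifold under eigenfunction bounds $\|\phi\|_{L^2(R)}\ge ce^{-W(\sqrt\lambda)}\|\phi\|_{L^2(M)}$, when $W$ satisfies Ingham's integral condition. We prove that, for nondecreasing $W$, uniqueness holds if and only if $\liminf_{\omega\to\infty}W(\omega)/\omega=0$. The bounds are needed only on average and along one sequence of frequencies. Like Ylinen's theorem, ours uses two bounds, either on both manifolds or on both sets. We show that one bound never suffices, even with $W=0$.

## 1. Introduction

Let $(M,g)$ be a smooth, connected, closed Riemannian manifold of dimension $n\ge2$, and let $S,R\subset M$ be nonempty open sets. A source $s\in C_c^\infty((0,\infty)\times S)$ produces the wave $v^s$ with
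$$(\partial_t^2-\Delta_g)v^s=s,\qquad v^s|_{t=0}=\partial_tv^s|_{t=0}=0.$$
The *data* are the smooth manifolds $S$ and $R$ together with the map $s\mapsto v^s|_{(0,\infty)\times R}$. We ask when they determine $(M,g)$.

If $S$ and $R$ are disjoint, the answer depends on how small eigenfunctions can be on these sets. Let $W:[0,\infty)\to[0,\infty)$ be nondecreasing. An open set $U$ *satisfies the $W$-bound* if, for some $c>0$,
$$\|\phi\|_{L^2(U)}\ge c\,e^{-W(\sqrt\lambda)}\|\phi\|_{L^2(M)}\qquad\text{whenever }-\Delta_g\phi=\lambda\phi. \tag{1.1}$$

Ylinen [Y] proved uniqueness for $W(\omega)=C\omega^{2\theta}$ with $\theta<1/2$. More generally, he allows $W(\omega)/\omega$ to be nonincreasing with
$$\int_1^\infty W(\omega)\,\omega^{-2}\,d\omega<\infty. \tag{1.2}$$
He assumes the bound on the receiver sets of both manifolds being compared, or on both sets of one manifold. He also gave counterexamples, which satisfy (1.1) with $W(\omega)=C\omega$, as every manifold does. This leaves open weights such as $\omega/\log(e+\omega)$, and the question of whether two bounds are needed. We settle both.

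### 1.1. Description of main results

Objects on a second manifold carry tildes. For a nonempty open set $U\subset M$, put
$$\mathcal L_U(\Lambda):=\Lambda^{-n-1}\max\sum_{\omega_k\le\Lambda}\log\frac1{\|\phi_k\|_{L^2(U)}},$$
where the maximum is over orthonormal eigenbases, $-\Delta_g\phi_k=\omega_k^2\phi_k$.

1. **Uniqueness under averaged bounds** (Corollary 3.7). Two manifolds with the same data are isometric if
$$\liminf_{\Lambda\to\infty}(\mathcal L_R+\mathcal L_{\tilde R})(\Lambda)=0\qquad\text{or}\qquad\liminf_{\Lambda\to\infty}(\mathcal L_R+\mathcal L_S)(\Lambda)=0.$$
In particular, lower bounds $e^{-o(\sqrt\lambda)}$ suffice.

2. **The exact threshold** (Corollary 4.7). The data determine the manifold within the class in which $R$ satisfies the $W$-bound if and only if $\liminf_{\omega\to\infty}W(\omega)/\omega=0$. The same criterion decides whether $W$-bounds on $S$ and $R$ give uniqueness among all closed manifolds.

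3. **One bound never suffices** (Theorem 4.6). In every dimension $n\ge2$ there are nonisometric manifolds with the same data such that $\|\phi\|_{L^2(R)}\ge c\|\phi\|_{L^2(M)}$ for all eigenfunctions of the first one.

### 1.2. Relation to previous work

Lassas and Oksanen [LO] used eigenfunction bounds to solve a disjoint data problem on manifolds with boundary. For closed manifolds, the case $W=0$ is due to Lassas, Nursultanov, Oksanen and Ylinen [LNOY]. They assume the bound on both manifolds, and our third result shows that this cannot be avoided.

Our uniqueness theorem is really a statement about eigenfunctions known on $R$ without their normalization (Theorem 3.6). Feizmohammadi, Krupchyk and Uhlmann [FKU, Theorem 1.11] solved that problem under a nontrapping condition and a condition on antipodal points.

The closest work is [Y]. We take from it the matching of eigenfunctions and the final geometric step, which goes back to [HLOS]. Condition (1.2) arises there because the test functions must have compact support. We use families that are only exponentially small away from a compact set, in the spirit of the semiclassical microsupport [M]. Their smallness is propagated by Tataru's Carleman estimate [T] and a version of the harmonic majorization argument of Laurent and Léautaud [LL].

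The idea of building counterexamples from warped products and words of transfer matrices is Ylinen's. Our word identity differs from his, and it uses the reversal symmetry behind Horowitz's trace identities [H]. Most of the work lies in the uniform eigenfunction bound.

### 1.3. Outline of the paper

Section 2 collects the known facts about the data. Section 3 proves uniqueness, and Section 4 constructs the counterexamples.

## 2. The disjoint data inverse problem

### 2.1. Assumptions and notation

Both manifolds are smooth, connected, closed and of dimension at least two. We fix diffeomorphisms $\Phi_S:S\to\tilde S$ and $\Phi_R:R\to\tilde R$. The manifolds *have the same data* if their source-to-solution maps correspond under these identifications. We use four known results.

- **(F1)** [Y, Proposition 2.14]. The data are the same if and only if the operators $1_R(-\Delta-z)^{-1}1_S$ correspond for all $z<0$. In that case the eigenvalues agree, $\Phi_S$ and $\Phi_R$ are isometries, and every isometry $M\to\tilde M$ extending $\Phi_R$ also extends $\Phi_S$.

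- **(F2)** [Y, Proposition 2.16]. If the data are the same, corresponding eigenspaces are related by isomorphisms $G^R,G^S$ with $\phi=(G^R\phi)\circ\Phi_R$ on $R$, $\phi=(G^S\phi)\circ\Phi_S$ on $S$, and $(G^R)^*=(G^S)^{-1}$.

- **(F3)** [Y, Theorem A.1], after [HLOS]. Suppose that, for all $x_0,x_1,x_2\in R$ and $\rho_0,\rho_1,\rho_2>0$, the inclusion
$$B(x_0,\rho_0)\subset\overline{B(x_1,\rho_1)\cup B(x_2,\rho_2)} \tag{2.1}$$
holds in $M$ exactly when it holds in $\tilde M$ with centers $\Phi_R(x_j)$. Then $\Phi_R$ extends to an isometry $M\to\tilde M$.

- **(F4)** [JL, Theorem 14.6]. Every nonempty open set satisfies (1.1) with $W(\omega)=C\omega$ for some $C$.

### 2.2. Norming constants

Suppose that the data are the same. Singular value decompositions of the maps $G^R$ give orthonormal eigenbases $(\phi_k)$ and $(\tilde\phi_k)$, with common eigenvalues $\omega_k^2$, and numbers $s_k>0$ such that
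$$\phi_k=s_k\,\tilde\phi_k\circ\Phi_R\quad\text{on }R. \tag{2.2}$$
The dimensions agree by Weyl's law. By (F2), $\phi_k=s_k^{-1}\tilde\phi_k\circ\Phi_S$ on $S$. Hence
$$s_k=\frac{\|\phi_k\|_{L^2(R)}}{\|\tilde\phi_k\|_{L^2(\tilde R)}}=\frac{\|\tilde\phi_k\|_{L^2(\tilde S)}}{\|\phi_k\|_{L^2(S)}}.$$
All four norms are at most one, so
$$\Lambda^{-n-1}\sum_{\omega_k\le\Lambda}|\log s_k|\le\mathcal L_U(\Lambda)+\mathcal L_V(\Lambda)\qquad\text{for }U\in\{R,\tilde S\},\ V\in\{S,\tilde R\}. \tag{2.3}$$

## 3. Uniqueness

We attach a compact set to every family of functions of subexponential size, and show that the distance to this set is the arrival time of the corresponding waves. We then transport suitable families from $M$ to $\tilde M$.

### 3.1. Exponential supports

Let $\Lambda$ run through a fixed sequence tending to infinity. *Exponentially small* means $O(e^{-c\Lambda})$ for some $c>0$. A family $u=(u_\Lambda)$ in $L^2(M)$ is *moderate* if $\|u_\Lambda\|\le e^{o(\Lambda)}$. For $a>0$, put
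$$v_a(t):=\cos\big(t\sqrt{-\Delta_g}\big)\,e^{a\Delta_g/\Lambda}u_\Lambda .$$
This is a smooth solution of the wave equation. Each of its derivatives is bounded by $e^{o(\Lambda)}$ on $\mathbb R\times M$. For $\beta>0$,
$$v_{a+1/(4\beta)}(t)=\sqrt{\beta\Lambda/\pi}\int_{\mathbb R}e^{-\beta\Lambda(s-t)^2}v_a(s)\,ds. \tag{3.1}$$

**Definition 3.1.** A point of $\mathbb R\times M$ lies outside $\Sigma(u)$ if, for some $a>0$, the $L^2$ norm of $v_a$ on a fixed neighborhood of the point is exponentially small. We set $K(u):=\{x:(0,x)\in\Sigma(u)\}$.

Both sets are closed. By interpolation, exponential smallness in $L^2$ gives uniform exponential smallness of each derivative on any relatively compact subset. By (3.1), this persists when $a$ increases. A finite covering therefore gives:

**(E)** On a compact set disjoint from $\Sigma(u)$, both $v_a$ and $\nabla_{t,x}v_a$ are uniformly exponentially small for each sufficiently large $a$.

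### 3.2. Unique continuation

We need the following weakened form of Tataru's estimate [T, Theorem 2]. See also [LL], where §1.2 shows that noncharacteristic surfaces are admissible, §2.2 states the estimate, and §3 constructs the weight.

**Theorem 3.2 (Tataru).** *Let $\varphi$ be smooth and real near $z_0\in\mathbb R\times M$, with*
$$\varphi(z_0)=0,\qquad|\partial_t\varphi(z_0)|\ne|\nabla_x\varphi(z_0)|_g. \tag{3.2}$$
*In local coordinates there are a ball $\Omega$ centered at $z_0$, a real quadratic polynomial $\psi$, and constants $\varepsilon,d_0,C,\tau_0>0$ with the following properties. We have $\psi(z_0)=0$, and $\psi<0$ at all other points of $\overline\Omega\cap\{\varphi\le0\}$. For $f\in C_c^\infty(\Omega)$ and $\tau\ge\tau_0$,*
$$\|e^{\varepsilon\partial_t^2/(2\tau)}e^{\tau\psi}f\|_{L^2}\le C\|e^{\tau\psi}(\partial_t^2-\Delta_g)f\|_{L^2}+Ce^{-d_0\tau}\|e^{\tau\psi}(|f|+|\nabla f|)\|_{L^2}.$$

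We can only use this for $\tau$ up to a small multiple of $\Lambda$. The next lemma shows that such a range is enough.

**Lemma 3.3.** *Given $\xi_0,\delta,m>0$, there are $T>\xi_0$ and $\gamma>0$ with the following property. If $\Psi$ is subharmonic on $\mathbb C$ and, with $\xi=\operatorname{Re}\zeta$,*
$$\Psi(\zeta)\le\min\big(m|\xi|,\ \tfrac\delta2|\xi|+m\xi^2\big)\ \text{ on }\mathbb C,\qquad\Psi(\zeta)\le-\delta\zeta\ \text{ on }[\xi_0,T],$$
*then $\Psi(0)\le-\gamma$.*

*Proof.* Let $T>\max(1,\xi_0)$. In the quarter discs $\{|\zeta|<T,\ \xi>0,\ \pm\operatorname{Im}\zeta>0\}$, the maximum principle gives
$$\Psi+\delta\xi\le(m+\delta)\operatorname{Re}\Big(\xi_0^2/\zeta+3T^{-1/2}(e^{\mp i\pi/4}\zeta)^{3/2}\Big).$$
Indeed, both terms on the right have nonnegative real part. The first dominates $\xi$ on $(0,\xi_0]$, and the second dominates $\xi$ on the arc because $3\cos(3\pi/8)>1$. On the rest of the boundary the left side is nonpositive.

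On $|\zeta|=T^{1/5}$ the right side is at most $\gamma_T:=(m+\delta)(\xi_0^2+3)T^{-1/5}$. By the maximum principle again, $\Psi\le\gamma_T-\delta\xi$ in the right half disc of this radius. The mean value inequality on a circle of radius $r\le1$ now gives
$$\Psi(0)\le\gamma_T+mr^2-\frac{\delta r}{2\pi}.$$
Choose $r$ small and then $T$ large. ∎

**Proposition 3.4.** *Let $u$ be moderate and let $\varphi$ satisfy (3.2). If $\Sigma(u)\subset\{\varphi\le0\}$ near $z_0$, then $z_0\notin\Sigma(u)$.*

*Proof.* Shrink $\Omega$ so that the inclusion and the bound $|\psi|\le d_0/2$ hold on $\overline\Omega$. Take $\chi\in C_c^\infty(\Omega)$ equal to one near $z_0$. For some $\delta\in(0,d_0/2]$, the compact set $\operatorname{supp}d\chi\cap\{\psi\ge-\delta\}$ lies in $\{\varphi>0\}$. By (E), there are $a,c>0$ with $|v_a|+|\nabla v_a|=O(e^{-c\Lambda})$ on this set.

The function $(\partial_t^2-\Delta_g)(\chi v_a)$ is supported in $\operatorname{supp}d\chi$. With $\sigma:=c/d_0$, Theorem 3.2 therefore gives
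$$\|e^{\varepsilon\partial_t^2/(2\tau)}e^{\tau\psi}\chi v_a\|_{L^2}\le e^{-\delta\tau+o(\Lambda)}\qquad\text{uniformly for }\tau_0\le\tau\le\sigma\Lambda. \tag{3.3}$$

Apply Lemma 3.3 with $\xi_0=4\varepsilon$ and $m=d_0+\sup_\Omega|\partial_t\psi|^2$, and put $\beta:=\sigma/T$. Choose a neighborhood $J\times U$ of $z_0$, relatively compact in the interior of $\{\chi=1\}$, on which $|\psi|\le\delta/2$. For $t\in J$, define an entire function with values in $L^2(U;\mathbb C)$ by
$$I(\zeta)(x):=\int e^{\beta\Lambda(\zeta\psi(s,x)-(s-t)^2)}(\chi v_a)(s,x)\,ds.$$
On the support of the integrand,
$$\xi\psi(s,x)-(s-t)^2\le\min\big(m|\xi|,\ \tfrac\delta2|\xi|+m\xi^2\big).$$

Next let $\zeta\in[4\varepsilon,T]$ and $\tau=\beta\Lambda\zeta$. Then $\varepsilon/(2\tau)\le1/(8\beta\Lambda)$. By Plancherel's theorem, $e^{-\beta\Lambda(s-t)^2}=e^{\varepsilon\partial_s^2/(2\tau)}\theta$ for a function $\theta$ with $\|\theta\|_{L^2}^2\le\sqrt{\pi/(\beta\Lambda)}$. So (3.3) yields $\|I(\zeta)\|\le e^{-\delta\beta\Lambda\zeta+o(\Lambda)}$.

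Thus $(\beta\Lambda)^{-1}\log\|I(\zeta)\|$ satisfies the hypotheses of Lemma 3.3 after subtracting a constant that tends to zero and does not depend on $t$. Hence $I(0)$ is exponentially small, uniformly for $t\in J$. Removing $\chi$ changes $I(0)$ by an exponentially small amount. By (3.1), $v_{a+1/(4\beta)}$ is exponentially small in $L^2(J\times U)$. ∎

### 3.3. Arrival times

**Proposition 3.5.** *Let $u$ be moderate. With the convention $\inf\emptyset=\infty$,*
$$\inf\{|t|:(t,y)\in\Sigma(u)\}=\operatorname{dist}(y,K(u))\qquad\text{for all }y\in M.$$
*If all $u_\Lambda$ are supported in a closed set $K_0$, then $K(u)\subset K_0$.*

*Proof.* Suppose that $K'$ is closed and that, for every neighborhood of $K'$, some $v_a(0)$ is exponentially small in $L^2$ outside that neighborhood. Finite propagation speed then shows that $(t,y)\notin\Sigma(u)$ whenever $|t|<\operatorname{dist}(y,K')$.

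By (E), this applies to $K'=K(u)$, which proves the inequality $\ge$. It also applies to $K'=K_0$, by the Davies–Gaffney estimate [D]
$$\|e^{s\Delta_g}u_\Lambda\|_{L^2(V)}\le e^{-\operatorname{dist}(V,K_0)^2/(4s)}\|u_\Lambda\|.$$
Taking $t=0$ proves the last assertion.

Suppose now that the infimum exceeds $\operatorname{dist}(y,K(u))+\gamma$ for some $\gamma>0$. The function $\sqrt{t^2+\gamma^2}+d(x,y)$ attains its minimum $m$ over $\Sigma(u)$ at a point $(t_1,x_1)$. Since $m\le\gamma+\operatorname{dist}(y,K(u))$, we have $x_1\ne y$. Choose $y'\ne x_1$ close to $x_1$ on a minimizing geodesic from $x_1$ to $y$, and set
$$\varphi(t,x):=m-\sqrt{t^2+\gamma^2}-d(x,y')-d(y',y).$$
This function is smooth near $(t_1,x_1)$, vanishes at that point, and is nonpositive on $\Sigma(u)$. Moreover $|\partial_t\varphi|<1=|\nabla_x\varphi|_g$. Proposition 3.4 gives $(t_1,x_1)\notin\Sigma(u)$, a contradiction. ∎

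### 3.4. Uniqueness results

**Theorem 3.6.** *Let $(\phi_k)$ and $(\tilde\phi_k)$ be orthonormal eigenbases with common eigenvalues $\omega_k^2$ that satisfy (2.2) with $s_k>0$. Then $\Phi_R$ extends to an isometry $M\to\tilde M$ if and only if*
$$\liminf_{\Lambda\to\infty}\ \Lambda^{-n-1}\sum_{\omega_k\le\Lambda}|\log s_k|=0. \tag{3.4}$$

*Proof.* If $\Phi_R$ extends to an isometry, unique continuation extends (2.2) to $M$. Then $s_k=1$ for all $k$.

Conversely, assume (3.4). Choose a sequence of $\Lambda$ and positive numbers $\epsilon_\Lambda\to0$ such that the sum is at most $\epsilon_\Lambda^2\Lambda^{n+1}$. Call $k$ *bad* if $\omega_k\le\Lambda$ and $|\log s_k|>\epsilon_\Lambda\Lambda$. There are at most $\epsilon_\Lambda\Lambda^n$ bad indices. Applying (F4) on a relatively compact open subset of $R$ and on its image gives $|\log s_k|\le C_0(1+\omega_k)$ for all $k$.

Suppose that (2.1) fails in $M$. Choose a small ball $B$ with
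$$\overline B\subset B(x_0,\rho_0)\setminus\overline{B(x_1,\rho_1)\cup B(x_2,\rho_2)}.$$
The span of the first $\lfloor\epsilon_\Lambda\Lambda^n\rfloor+1$ Dirichlet eigenfunctions of $B$, extended by zero, contains a unit vector $u_\Lambda$ orthogonal to all bad $\phi_k$. Weyl's law for $B$ gives $\|\nabla u_\Lambda\|=o(\Lambda)$. By Jensen's inequality, for every $a>0$,
$$\|v_a(0)\|\ge\langle e^{a\Delta_g/\Lambda}u_\Lambda,u_\Lambda\rangle\ge e^{-a\|\nabla u_\Lambda\|^2/\Lambda}=e^{-o(\Lambda)}.$$
By (E) and Proposition 3.5, $K(u)$ is a nonempty subset of $\overline B$.

Define
$$\tilde u_\Lambda:=\sum_ks_k\,e^{-C_0\omega_k^2/\Lambda}\langle u_\Lambda,\phi_k\rangle\tilde\phi_k .$$
The bad terms vanish. In the other terms, the factor $s_ke^{-C_0\omega_k^2/\Lambda}$ is at most $e^{\epsilon_\Lambda\Lambda}$ if $\omega_k\le\Lambda$, and at most $e^{C_0}$ if $\omega_k>\Lambda$. So $\tilde u$ is moderate.

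By (2.2), $\tilde v_a(t,\Phi_R(y))=v_{a+C_0}(t,y)$ for $y\in R$. Hence $\Sigma(u)$ and $\Sigma(\tilde u)$ correspond over $\mathbb R\times R$, and Proposition 3.5 gives
$$\operatorname{dist}(\Phi_R(y),K(\tilde u))=\operatorname{dist}(y,K(u)),\qquad y\in R.$$
This distance is less than $\rho_0$ for $y=x_0$ and greater than $\rho_j$ for $y=x_j$, $j=1,2$. A point of $K(\tilde u)$ nearest to $\Phi_R(x_0)$ therefore shows that (2.1) fails in $\tilde M$.

The hypotheses are symmetric in the two manifolds, so (F3) applies. ∎

Combining the theorem with (2.3) and (F1) gives our uniqueness result.

**Corollary 3.7.** *Suppose that $M$ and $\tilde M$ have the same data, and that*
$$\liminf_{\Lambda\to\infty}\big(\mathcal L_U(\Lambda)+\mathcal L_V(\Lambda)\big)=0$$
*for some $U\in\{R,\tilde S\}$ and $V\in\{S,\tilde R\}$. Then there is an isometry $M\to\tilde M$ extending both $\Phi_S$ and $\Phi_R$.*

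## 4. Nonuniqueness

Corollary 3.7 covers four of the six pairs among $S,R,\tilde S,\tilde R$. We now show that uniqueness fails for the pair $(R,\tilde S)$, and hence by symmetry for $(S,\tilde R)$.

The examples are rings of potential wells. Each of the two arcs from $R$ to $S$ consists of a long chain and a short chain, joined by a weak link. The lengths are chosen so that every mode of the short chain resonates with a mode of the long one. This forces all eigenfunctions to reach $R$.

### 4.1. Setting

Choose $p_*\in C^\infty(\mathbb R)$ supported in $[0,1]$ and symmetric about $1/2$. We require $p_*(r)=e^{-1/r}$ on $(0,1/4]$, $p_*'>0$ on $(0,1/2)$, and $p_*(1/2)=1$. Choose a diffeomorphism $\vartheta:[0,2]\to[0,1]$ with $0<\vartheta'\le1$, $\vartheta(r)=r$ on $[0,1/2]$, and $\vartheta(r)=r-1$ on $[7/4,2]$.

Fix $\epsilon\in(0,1/2]$. The *bump* is $p_0:=\epsilon\,p_*\circ\vartheta$, and the *mirrored bump* is $p_0(2-\cdot)$. They coincide outside the *core* $[1/4,7/4]$. A change of variables shows that
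$$\Gamma_-(E):=\int_0^{1/2}\sqrt{(E-p_0)_+}\,dr\ \le\ \Gamma_+(E):=\int_{1/2}^2\sqrt{(E-p_0)_+}\,dr, \tag{4.1}$$
with strict inequality for $E=\epsilon$.

A *gap* is an interval on which the profile is zero. The *cell* $\mathtt A$ consists of three bumps, with gaps of lengths $55,20,21,55$ before, between and after them. The cell $\mathtt B$ has the same gaps in the same order, with each bump mirrored in place. Let $\mathtt G$ be a gap of length $5$. On the circle $\mathbb T$ of length $L=5358$, define two profiles by concatenation:
$$p=\mathtt G\,\mathtt A^{14}\mathtt B^2\,\mathtt G\mathtt G\,\mathtt A^3\mathtt B^{15}\,\mathtt G,\qquad\tilde p=\mathtt G\,\mathtt A^2\mathtt B^{14}\,\mathtt G\mathtt G\,\mathtt A^{15}\mathtt B^3\,\mathtt G.$$

Number the cells from $1$ to $34$. Let $\mathbb T_R$ be the open arc covering cells $33,34,1,2$, and let $\mathbb T_S$ be the open arc covering cells $15,16,17,18$. Both profiles read $\mathtt B^2\mathtt G\mathtt G\mathtt A^2$ on each of these arcs. With $h$ the round metric, put
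$$M=\mathbb T\times\mathbb S^{n-1},\qquad g=dr^2+\frac h{1-p},\qquad\tilde g=dr^2+\frac h{1-\tilde p}.$$
Let $R=\mathbb T_R\times\mathbb S^{n-1}$ and $S=\mathbb T_S\times\mathbb S^{n-1}$, with the identity maps as identifications.

Set $q=(1-p)^{-(n-1)/4}$, so that $dV_g=q^2\,dr\,dV_h$. If $-\Delta_hY=\mu Y$, then $q^{-1}f(r)Y$ solves $-\Delta_g\phi=\lambda\phi$ exactly when
$$f''+Qf=0,\qquad Q=\lambda-\mu+\mu p-q''/q. \tag{4.2}$$
The Rayleigh quotient shows that every eigenvalue satisfies $\lambda\ge(1-\epsilon)\mu$.

Put $\kappa:=\sqrt{(\mu-\lambda)_+}$. When $\kappa>0$, we use the coordinates $(y,x)$ defined by $f=y+x$ and $f'=\kappa(y-x)$. A gap of length $\ell$ then has transfer matrix $\operatorname{diag}(e^{\kappa\ell},e^{-\kappa\ell})$. Reflection exchanges $y$ and $x$, so the bump and its mirror image have transfer matrices
$$Z=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad Z^\sharp=\begin{pmatrix}a&-c\\-b&d\end{pmatrix},\qquad ad-bc=1.$$
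We write $A,B,G$ for the transfer matrices of $\mathtt A,\mathtt B,\mathtt G$.

### 4.2. Equality of the data and absence of isometries

**Proposition 4.1.** *The manifolds $(M,g)$ and $(M,\tilde g)$ have the same data and are not isometric.*

*Proof.* Let $\lambda<0$. The transfer matrices from the center of $\mathbb T_R$ to the center of $\mathbb T_S$, and from there onward to the starting point, are
$$X=GB^2A^{14}G,\quad Y=GB^{15}A^3G,\qquad\tilde X=GB^{14}A^2G,\quad\tilde Y=GB^3A^{15}G.$$
We claim that
$$Y^{-1}-X=\tilde Y^{-1}-\tilde X. \tag{4.3}$$

This is a polynomial identity in $Z\in SL_2(\mathbb R)$, so we may assume that $b,c,A_{12},A_{21}$ are nonzero. Then $Z^\sharp$ is conjugate to $Z$ by a diagonal matrix, and the same matrix conjugates $A$ to $B$. Put $\gamma=-B_{12}/A_{21}$ and
$$J=\begin{pmatrix}0&\gamma\\1&0\end{pmatrix},\qquad T^\dagger:=J\operatorname{adj}(T)J^{-1}=\begin{pmatrix}T_{11}&-\gamma T_{21}\\-T_{12}/\gamma&T_{22}\end{pmatrix}.$$
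The operation $\dagger$ reverses products, fixes $G$, and sends $A$ to $B$. Moreover $T-T^\dagger$ is always a multiple of $J$, and $T^\dagger JT=J$ if $\det T=1$.

Thus $K:=A^{12}-B^{12}$ is a multiple of $J$, and
$$X-\tilde X=(A^2G)^\dagger K(A^2G)=K,\qquad Y-\tilde Y=-(A^3G)^\dagger K(A^3G)=-K.$$
Since $K$ is traceless, $Y^{-1}-\tilde Y^{-1}=\operatorname{adj}(-K)=K$. This proves (4.3).

Consider the periodic Green's function of (4.2) with pole at the center of $\mathbb T_S$. Its Cauchy data $v$ at the center of $\mathbb T_R$ are determined by the requirement that $(Y^{-1}-X)v$ equal the prescribed jump. The matrix is invertible because $\lambda$ is not an eigenvalue. Moving the two points within $\mathbb T_S$ and $\mathbb T_R$ multiplies it on the left and right by matrices common to both profiles. So the Green's functions agree on $\mathbb T_R\times\mathbb T_S$ for every $\mu$. The two functions $q$ also agree on these arcs, and (F1) shows that the data are the same.

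By [Y, Proposition 4.10], an isometry between two warped products over a circle with the same fiber forces the profiles to agree up to an isometry of the circle. This requires the fiber to be simply connected, or to be a circle whose shortest copy is shorter than the base. One of these holds here.

A reflection of $\mathbb T$ cannot match $p$ with $\tilde p$, since it reverses the cyclic order of the gap lengths $20$, $21$, long. A rotation matching them must preserve the two gaps of length $120$. These bound arcs of $16$ and $18$ cells, so the rotation is the identity. But $p\ne\tilde p$. ∎

### 4.3. Estimates for one bump

We consider sequences $(\lambda,\mu)$ with $\lambda\to\infty$ and $0\le(1-\epsilon)\mu\le\lambda$. Thus $\kappa^2\le\epsilon\mu\le2\epsilon\lambda$. Constants may depend on $\epsilon$, and $N$ denotes a fixed exponent that may change between occurrences.

We use the Liouville–Green transformation [O, Chapter 6]. For a positive function $w$ and a solution $f$ of (4.2), put $F=(f/w,\ wf'-w'f)$. If $Qw^2+ww''=\pm w^{-2}+\eta$, then
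$$F_1'=w^{-2}F_2,\qquad F_2'=\mp w^{-2}F_1-\eta F_1. \tag{4.4}$$
With the upper sign, $F$ rotates through the angle $\int w^{-2}$. With the lower sign, the initial vector $(1,1)$ is multiplied by $\exp\int w^{-2}$. By Gronwall's inequality, both statements hold with relative error at most $\exp(\int|\eta|)-1$.

**Lemma 4.2.** *Let $k=\max(1,\kappa)$.*

*(a) The transfer matrix for $(f,f')$ over any arc of length $\ell\le L$ is $O(\lambda^Ne^{\kappa\ell})$, and so is its inverse. On a bump,*
$$\sup|f|\le Ce^{2\kappa}\max_{r=0,2}\big(|f(r)|+|f'(r)|/k\big).$$

*(b) Suppose that $\kappa^2\le\mu p_0(1/6)$. Then $\lambda f^2+f'^2$ varies by a bounded factor on $[1/5,9/5]$, and $\|f\|_{L^2(\mathrm{core})}\le C\|f\|_{L^2(1/5,1/4)}$. The transfer matrices across the cores of the bump and of the mirrored bump differ by $O(\lambda^{-\infty})$.*

*Proof.* (a) Put $\Omega=\max(\lambda-\mu+\mu p,\,k^2)$ and $\mathcal E=f'^2+\Omega f^2$. Since $|\Omega-Q|\le2k^2+C$ and $2|ff'|\le\mathcal E/k$,
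$$|\mathcal E'-\Omega'f^2|\le(2k+C)\mathcal E.$$
In a direction in which $p$ does not increase, $\mathcal E$ therefore grows at exponential rate at most $2k+C$. In a direction in which $p$ does not decrease, the same holds for $\mathcal E/\Omega$. Both claims follow, because $1\le\Omega\le C\lambda$ and $p$ has finitely many intervals of monotonicity.

(b) On $[1/5,9/5]$, the function $Q/\lambda$ has a positive lower bound and is bounded in $C^\infty$. Define $w_0=Q^{-1/4}$ and $w_{j+1}=(Q+w_j''/w_j)^{-1/4}$. By induction,
$$w_j''/w_j-w_{j-1}''/w_{j-1}=O(\lambda^{-j})\quad\text{in }C^\infty.$$
So (4.4) holds for $w=w_j$ with the upper sign and $\eta=O(\lambda^{-j})$. Since $|F|^2\asymp\lambda^{-1/2}(\lambda f^2+f'^2)$, the first claim follows. Caccioppoli's inequality on $(1/5,1/4)$ gives the second.

The value of $w_j$ at a point depends only on the jet of $Q$ there, and the construction commutes with reflection. The two cores thus have the same angle $\int w_j^{-2}$ and the same values of $w_j,w_j'$ at their endpoints. As $j$ is arbitrary, the last claim follows. ∎

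**Lemma 4.3.** *Suppose that $\kappa\to\infty$ and $|a|\le e^{-10\kappa}(1+|d|)$. Then $\|Z\|\le e^{3\kappa}$ for large $\lambda$, $bc\to-1$, and $c=O(1)$.*

*Proof.* By passing to subsequences, it suffices to treat two cases.

*Case 1: $\kappa=O(\log\lambda)$.* By Lemma 4.2, $Z=O(\lambda^N)$ and $b+c=O(\lambda^{-\infty})$.

Define $r_*\in(0,1/4)$ by $\mu p_0(r_*)=r_*^{-4}$. Then $1/r_*\sim\log\mu$, so $\kappa=O(1/r_*)$. Use $w=(\mu p_0)^{-1/4}$ on $[r_*,2-r_*]$, so that $\eta=ww''-(\kappa^2+q''/q)w^2$. On $[r_*,1/4]$ we have $(w^2)'=-w^2/(2r^2)$ and $w(r_*)=r_*$. Hence
$$\int_{r_*}^{1/4}|\eta|\,dr\le Cr_*^{-2}\int_{r_*}^{1/4}w^2r^{-2}\,dr\le C.$$
The other end is symmetric, and $\eta\to0$ uniformly on the core.

Let $f_1,f_2$ be the solutions whose vectors $F$ at $r=1$ are the standard basis vectors. Their Wronskian is one, and $f_j(r_*)=O(r_*)$, $f_j'(r_*)=O(1/r_*)$. Thus $\mathcal E(r_*)=O(r_*^{-2})$. The estimate for $\mathcal E$ gives $f_j'=O(1/r_*)$ on $[0,r_*]$, so $f_j(0)=O(1)$. Likewise $f_j(2)=O(1)$.

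The solution with $f(0)=0$ and $f'(0)=1$ therefore satisfies
$$\frac{a-b+c-d}{2\kappa}=f(2)=f_1(0)f_2(2)-f_2(0)f_1(2)=O(1).$$
So $2b=a-d+O(\kappa)$. Insert this in $ad+b^2=1+o(1)$ and use $a=o(1+|d|)$. We obtain $d=O(\kappa)$. Hence $ad\to0$ and $b^2\to1$, and all three claims follow.

*Case 2: $\kappa/\log\lambda\to\infty$.* Lemma 4.2(a) gives $\|Z\|\le e^{3\kappa}$. Thus $|a|\le2e^{-7\kappa}$ and $bc\to-1$.

Let $f_-$ have data $(y,x)=(1,0)$ at $r=0$. Let $f_+$ and $f_0$ have data $(0,1)$ and $(1,0)$ at $r=2$. Then $f_-=cf_++af_0$. Write $|f|_*$ for the value of $(\lambda f^2+f'^2)^{1/2}$ at $r=1/2$. Lemma 4.2(a) gives $|f_0|_*\le e^{4\kappa}|f_+|_*$, so it suffices to show that
$$|f_-|_*\le C|f_+|_*. \tag{4.5}$$
We may assume that $E:=\kappa^2/\mu$ converges to some $E_\infty\in[0,\epsilon]$.

If $E_\infty<p_0(1/6)$, then (4.5) follows from Lemma 4.2(b), because $f_+(2-r)=f_-(r)$ on $[0,1/4]$.

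If $p_0(1/6)\le E_\infty<\epsilon$, then $E-p_0$ has one uniformly simple zero on each side of $1/2$. Follow $f_\pm$ from its endpoint to $1/2$, using $w=(\mu|E-p_0|)^{-1/4}$ outside the $H\mu^{-1/3}$-neighborhood of the zero. There $\int|\eta|\le CH^{-3/2}+o(1)$, which is small for a large fixed $H$. The path has three parts.

- The vector $F$ starts at $\sqrt\kappa\,(1,1)$, in the direction of travel. It reaches the neighborhood with $|F|\asymp\sqrt\kappa\,e^{\sqrt\mu\,\Gamma_\pm(E)}$.
- At both ends of the neighborhood, $|F|\asymp\mu^{1/6}|f|+\mu^{-1/6}|f'|$. This quantity changes by a bounded factor across it, since $|Q|\le C\mu^{2/3}$ there.
- On the remaining interval, $|F|$ changes by a bounded factor.

Thus $|f_\pm|_*\asymp\sqrt\mu\,e^{\sqrt\mu\,\Gamma_\pm(E)}$, and (4.1) gives (4.5).

If $E_\infty=\epsilon$, use the same $w$ for $|r-1/2|\ge\delta$, where $\int|\eta|\to0$, and use Lemma 4.2(a) for $|r-1/2|\le\delta$. As $\delta$ is arbitrary, $\log|f_\pm|_*=\sqrt\mu\,(\Gamma_\pm(\epsilon)+o(1))$. The strict inequality in (4.1) gives (4.5). ∎

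### 4.4. A uniform eigenfunction bound

**Lemma 4.4.** *Suppose that $\det T=1$ and that cyclically indexed numbers satisfy*
$$\begin{pmatrix}t_jy_{j+1}\\x_j\end{pmatrix}=T\begin{pmatrix}y_j\\t_{j-1}x_{j-1}\end{pmatrix}. \tag{4.6}$$
*Then*
$$t_jy_{j+1}+t_{j-1}y_{j-1}=(T_{11}+T_{22}t_{j-1}^2)\,y_j,\qquad t_jx_{j+1}+t_{j-1}x_{j-1}=(T_{11}+T_{22}t_j^2)\,x_j.$$

*Proof.* Inverting $T$ gives $T_{12}x_j=T_{22}t_jy_{j+1}-y_j$ and $T_{21}t_jy_{j+1}=T_{11}x_j-t_{j-1}x_{j-1}$. Substitute these in the two rows of (4.6) at the index $j+1$. ∎

If $T=O(\lambda^N)$, the $t_j$ are bounded, and (4.6) holds up to $O(\lambda^{-\infty})$, then the conclusions also hold up to $O(\lambda^{-\infty})$.

**Proposition 4.5.** *There is $C$ such that every eigenfunction of $(M,g)$ satisfies $\|\phi\|_{L^2(M)}\le C\|\phi\|_{L^2(R)}$. The same holds for $(M,\tilde g)$ with $S$ in place of $R$.*

*Proof.* We treat $g$. The proof for $\tilde g$ is the same, with the cells read from $\mathbb T_S$.

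By orthogonality of spherical harmonics, it suffices to consider periodic solutions of (4.2). Suppose that a sequence of them satisfies $\|f\|_{L^2(\mathbb T)}=1$ and $\|f\|_{L^2(\mathbb T_R)}\to0$. By (F4), $\lambda\to\infty$. We pass to subsequences freely.

***Case I: $\kappa$ is bounded.*** Here we use the coordinates $(f,f')$. All transfer matrices, and also $f$ and $f'$, are $O(\lambda^N)$. By Lemma 4.2(b), $B=A+O(\lambda^{-\infty})$.

For Cauchy data $v$ at the left end of a cell $\mathtt A$, let $[v]$ be the $L^2$ norm of the corresponding solution on the cell with its three cores removed. This norm is comparable to $|v|$ up to factors $O(\lambda^N)$. Let $v_j$ be the data of $f$ at the left end of cell $j$. Then the norm of $f$ on that cell outside the cores is $[v_j]+O(\lambda^{-\infty})$.

The norms on the cores are controlled by Lemma 4.2(b). The norm on a segment $\mathtt G\mathtt G$ is controlled by the norm on the adjacent gap, since $f''=(\mu-\lambda)f$ there and $\mu-\lambda\le C$. Hence
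$$\max_j\,[v_j]\asymp1,\qquad[v_j]\to0\quad\text{for }j=1,2,33,34. \tag{4.7}$$
Within each of the ranges $1\le j\le16$ and $17\le j\le34$, we have $v_{j+1}=Av_j+O(\lambda^{-\infty})$. If $\operatorname{tr}A$ is bounded, the identity $A+A^{-1}=(\operatorname{tr}A)I$ gives $[v_j]\to0$ for all $j$. This contradicts (4.7).

Otherwise $A$ has real eigenvalues $\rho^{\pm1}$, with $|\rho|\to\infty$ and $\rho=O(\lambda^N)$. Choose eigenvectors $u_\pm$ with $[u_\pm]=1$. The spectral projections of $A$ are $O(\lambda^N)$, and so are the coordinate functionals of this basis. Up to $O(\lambda^{-\infty})$, we can write
$$v_j=\begin{cases}x_R\rho^{1-j}u_-+y_S\rho^{j-16}u_+,&1\le j\le16,\\x_S\rho^{17-j}u_-+y_R\rho^{j-34}u_+,&17\le j\le34.\end{cases}$$
Applying (4.7) to $\rho v_1-v_2$ and $\rho v_{34}-v_{33}$ gives $x_R,y_R\to0$.

Let $T$ be the matrix of $G^2$ in the basis $(u_+,u_-)$. Its trace is bounded. Up to $O(\lambda^{-\infty})$, the pairs $(\rho y_R,x_R)$ and $(\rho y_S,x_S)$ satisfy (4.6) on a ring of two sites, with $t_1=\rho^{-16}$ and $t_2=\rho^{-18}$. With the same error, Lemma 4.4 gives
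$$(t_1+t_2)y_R=(T_{11}+T_{22}t_1^2)y_S,\qquad(t_1+t_2)y_S=(T_{11}+T_{22}t_2^2)y_R.$$
Suppose that $y_S$ stays away from zero. The first relation gives $T_{11}+T_{22}t_1^2=o(t_1)$. Since the trace is bounded, $T_{22}=O(1)$ and $T_{11}=o(t_1)$. The second relation then gives $y_S\to0$, a contradiction. So $y_S\to0$, and in the same way $x_S\to0$. This again contradicts (4.7).

***Case II: $\kappa\to\infty$.***

*Step 1: Lemma 4.3 applies.* Number the bumps by $i$. Let $y_i$ be the first coordinate of $f$ at the left end of bump $i$, and let $x_i$ be the second coordinate at its right end. Put $m=\max_i\max(|x_i|,|y_i|)$. These numbers satisfy (4.6) with $T=Z$ or $Z^\sharp$, according to the bump, and with $t_i\le e^{-20\kappa}$.

If $\kappa=O(\log\lambda)$, then $Z^\sharp=Z+O(\lambda^{-\infty})$. Lemma 4.4, at an index where $m$ is attained, gives
$$|a|\le2e^{-20\kappa}+|d|e^{-40\kappa}+O(\lambda^{-\infty}).$$
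If $\kappa/\log\lambda\to\infty$, then $\|Z\|\le e^{3\kappa}$. The second row of (4.6) gives $\max|x_i|\le2e^{3\kappa}\max|y_i|$, and the first row then gives $|a|\le3e^{-14\kappa}$.

In both cases Lemma 4.3 applies. Put $\nu:=\sqrt{-c/b}$. Then
$$\nu\sim|c|,\qquad e^{-4\kappa}\le\nu\le C,\qquad Z^\sharp=DZD^{-1}\quad\text{with }D=\operatorname{diag}(\nu,1/\nu).$$

*Step 2: amplitudes measure mass.* Put $z_i=y_i$ on ordinary bumps and $z_i=y_i/\nu$ on mirrored bumps. On an ordinary bump, $x_i=cy_i+O(e^{-17\kappa}m)$. On a mirrored bump, $y_i=cx_i+O(e^{-17\kappa}m)$, so $|z_i|=|x_i|+o(m)$. Thus $\max|z_i|\asymp m$.

Let $f_-$ be the solution on the bump with data $(1,0)$ at $r=0$. Extend it by $e^{\kappa r}$ to $[-1,0]$ and by $ce^{-\kappa(r-2)}$ to $[2,3]$. Its norm $\mathcal N$ in $L^2(-1,3)$ is at least a constant multiple of $\kappa^{-1/2}$.

By Lemma 4.2(a), $f=y_if_-+O(e^{-15\kappa}m)$ on the unit neighborhood of an ordinary bump. The reflected formula, with $x_i$ in place of $y_i$, holds near a mirrored bump. Outside these neighborhoods, $|f|\le2e^{-\kappa}m$. So the norm of $f$ near bump $i$ is $\mathcal N(|z_i|+o(m))$, and its norm elsewhere is $o(\mathcal Nm)$. Our assumption therefore implies that
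$$z_i=o(m)\quad\text{for every bump in }\mathbb T_R. \tag{4.8}$$

*Step 3: reduction to a Jacobi matrix.* Use the coordinates $D^{-1}(y,x)$ in the cells $\mathtt B$. Then all cells have the same transfer matrix $P$ from the start of their first bump to the end of their third, and $\|P\|\le e^{50\kappa}$. Let $\zeta_j$ be the value of $z_i$ at the first bump of cell $j$.

With $t=e^{-110\kappa}$, the system (4.6) holds at the level of cells, with $T=P$, first components $\zeta_j$, and
$$t_j=\begin{cases}t&\text{between equal cells},\\ t\nu&\text{from }\mathtt A\text{ to }\mathtt B,\\ te^{-10\kappa}/\nu=o(t\nu)&\text{from }\mathtt B\text{ to }\mathtt A,\text{ across }\mathtt G\mathtt G.\end{cases}$$
Its second row bounds the second components by $2e^{50\kappa}\max|\zeta_j|$. Rescale $f$ so that $\max|\zeta_j|=1$. The second coordinate at the first bump of each cell is then $O(e^{-60\kappa})$.

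The three numbers $z_i$ in cell $j$ therefore equal $\zeta_j(1,\theta_2,\theta_3)+O(e^{-10\kappa})$, where $\theta_2,\theta_3$ do not depend on $j$. Hence $m\asymp\max(1,|\theta_2|,|\theta_3|)$, and (4.8) gives $\zeta_1,\zeta_{34}\to0$.

Apply Lemma 4.4 and divide by $t$. The terms containing $P_{22}$ are $O(e^{-60\kappa})=o(\nu)$. The number $\alpha:=P_{11}/t$ is bounded, by the equation at an index with $|\zeta_j|=1$.

Read either $(\zeta_1,\dots,\zeta_{16})$ or $(\zeta_{34},\dots,\zeta_{17})$ as a vector $(\xi_1,\dots,\xi_{k+l})$, where $(k,l)=(14,2)$ or $(15,3)$. We have shown that
$$(\mathcal J-\alpha)\xi=o(\nu),\qquad\xi_1\to0. \tag{4.9}$$
Here $\mathcal J$ is the symmetric tridiagonal matrix with zero diagonal whose off-diagonal entries are $1$, except for the entry $\nu$ between positions $k$ and $k+1$.

*Step 4: resonance.* Define the Chebyshev polynomials by $U_{-1}=0$, $U_0=1$ and $U_{j+1}(\alpha)=\alpha U_j(\alpha)-U_{j-1}(\alpha)$. Consecutive ones have no common zero. Moreover $U_l$ divides $U_k$, because $l+1$ divides $k+1$.

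Solving (4.9) from the left gives $\xi_1,\dots,\xi_k\to0$ and
$$\nu\xi_{k+1}=U_k(\alpha)\xi_1+o(\nu).$$
Solving it from the right gives
$$\xi_{k+1}=U_{l-1}(\alpha)\xi_{k+l}+o(\nu),\qquad\nu\xi_k=U_l(\alpha)\xi_{k+l}+o(\nu).$$
Suppose that $\xi_{k+l}$ stays away from zero. The last relation gives $U_l(\alpha)=o(\nu)$, hence $U_k(\alpha)=o(\nu)$, and hence $\xi_{k+1}\to0$. Then $U_{l-1}(\alpha)$ and $U_l(\alpha)$ both tend to zero, which is impossible.

So $\xi_{k+l}\to0$, and the recursion from the right gives $\xi\to0$. This holds for both vectors and contradicts $\max|\zeta_j|=1$. ∎

### 4.5. Nonisometric manifolds with the same data

**Theorem 4.6.** *Let $n\ge2$ and $\delta>0$. On $M=\mathbb T\times\mathbb S^{n-1}$ there are nonisometric metrics $g,\tilde g$, arbitrarily close to the product metric in $C^\infty$, with the same data for $(S,R)$ and with the following properties.*

1. *The set $R$ in $(M,g)$ and the set $S$ in $(M,\tilde g)$ satisfy (1.1) with $W=0$.*
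2. *Both sets, in both manifolds, satisfy (1.1) with $W(\omega)=\delta\omega$.*

*Proof.* The metrics of Section 4.1 tend to the product metric as $\epsilon\to0$. Propositions 4.1 and 4.5 give everything except the second property.

Each of $\mathbb T_R$ and $\mathbb T_S$ contains a gap. On it, the Cauchy data of a solution are bounded by $C\lambda^N$ times its $L^2$ norm. By Lemma 4.2(a), which holds for both profiles, the norm on $\mathbb T$ exceeds the norm on either arc by a factor of at most $C\lambda^Ne^{L\sqrt{2\epsilon\lambda}}$ for large $\lambda$. Choose $\epsilon$ with $L\sqrt{2\epsilon}<\delta$. Bounded $\lambda$ are covered by (F4). ∎

**Corollary 4.7.** *Fix $n\ge2$, and let $W:[0,\infty)\to[0,\infty)$ be nondecreasing. The following are equivalent.*

1. $\liminf_{\omega\to\infty}W(\omega)/\omega=0$.
2. *Two $n$-manifolds with the same data are isometric whenever both receiver sets satisfy the $W$-bound.*
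3. *Two $n$-manifolds with the same data are isometric whenever the source and receiver sets of one of them satisfy the $W$-bound.*

*For no $W$ does the $W$-bound on a single set of a single manifold imply uniqueness.*

*Proof.* By Weyl's law, the $W$-bound on $U$ gives $\mathcal L_U(\Lambda)\le C(1+W(\Lambda))/\Lambda$ for $\Lambda\ge1$. By Corollary 3.7, the first statement implies the other two.

If the first statement fails, then $W(\omega)\ge\delta\omega-C$ for some $\delta>0$. The second property in Theorem 4.6 then contradicts both of the other statements. The first property in that theorem proves the final assertion. ∎
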